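\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tph}{\widetilde{\varphi}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Spectrum, mixing rates and rigidity of parabolic perturbations]{Spectrum, mixing rates and rigidity of parabolic perturbations of unipotent flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

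\begin{abstract}
We study the flow generated by $U+\beta Z$ on a homogeneous space of finite volume, where $U$ and $Z$ belong to a Heisenberg triple with ergodic centre $Z$. On compact quotients of $\SL(3,\R)$, Ravotti proved that this flow is mixing if $\beta$ is small and a smooth volume is preserved. We prove, for any Lie group and for $\beta$ of any size, that an invariant density bounded above and below implies mixing of all orders, and that one more derivative gives countable Lebesgue spectrum. For smooth volume-preserving perturbations on compact quotients of $\SL(3,\R)$ we obtain a dichotomy. Either the flow is smoothly conjugate to a unipotent flow, or its rate of mixing is exactly $1/t$ and it is not measurably isomorphic to any unipotent flow on such a quotient. The second case never occurs if $U$ is regular.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns non-homogeneous parabolic flows, that is, flows whose differential grows at most polynomially in time and which are not given by translations on a homogeneous space. Unipotent flows are mixing of all orders, have countable Lebesgue spectrum and are measurably rigid, and one would like to know which of these properties survive a smooth perturbation.

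Most of the known answers are about time-changes. For the horocycle flow, smooth time-changes are mixing of all orders by Marcus \cite{Marcus}. Their spectrum is absolutely continuous by Tiedra de Aldecoa \cite{Tiedra} and by Forni and Ulcigrai \cite{FU}, and is countable Lebesgue by Fayad, Forni and Kanigowski \cite{FFK}; sharp mixing rates were found by Ravotti \cite{RavSharp}. For time-changes of general unipotent flows, see Simonelli \cite{Sim} for absolute continuity of the spectrum, Ravotti \cite{RavPoly} for polynomial mixing, Kanigowski and Ravotti \cite{KR} for multiple mixing, and Lindenstrauss and Wei \cite{LW} for rigidity.

Perturbations which change the orbits were introduced by Ravotti in \cite{Rav}. They are generated by $U+\beta Z$ on a compact quotient of $\SL(3,\R)$, where $U$ is unipotent and $Z$ is a commuting root vector. His main theorem states that the flow is parabolic and mixing, provided that it preserves a smooth volume and a certain derivative of $\beta$ is small. He left open the nature of the spectrum and the existence of a measurable isomorphism with the unperturbed flow, and he suggested an extension to other semisimple groups. Recently, Ravotti and Wei \cite{RW} studied time-changes of the $\R^2$-action of $E_{1,2}$ and $E_{1,3}$. On compact quotients, they showed that a smooth leaf-preserving conjugacy to the algebraic action exists exactly when the deviations of the associated cocycle are bounded in $L^2$. To our knowledge, neither a mixing rate nor the spectral type was known for the flows of \cite{Rav}.

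We remove the smallness assumption and the restrictions on the group and the lattice, and we prove mixing of all orders and countable Lebesgue spectrum (Theorem~\ref{thm:main}). In the smooth setting on compact quotients of $\SL(3,\R)$, we show that correlations are $O(1/t)$, and that this rate is attained by \emph{every} perturbation which is not smoothly trivial (Theorem~\ref{thm:rate}). We also show that measurable and smooth triviality are equivalent (Theorem~\ref{thm:iso}).

The geometric input is the shearing formula of \cite{Rav}. Our first observation is that the mean shear is determined by an integration by parts and cannot vanish; mixing then follows without a separate proof of ergodicity. Our second observation is that the distortion of the shear grows linearly, rather than quadratically, which gives square-integrable correlations. The finer results depend on a description of the cocycles over the action of $U$ and $Z$ (Theorem~\ref{thm:coc}), which we obtain by differentiating the cocycle equation along the opposite root directions.

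The results are stated in \S\ref{s:prel} and \S\ref{s:coc}. Theorem~\ref{thm:main} is proved in \S\S\ref{s:push}--\ref{s:spec}, and the other theorems in \S\S\ref{s:pcoc}--\ref{s:piso}.

\section{Preliminaries}\label{s:prel}

Let $G$ be a connected Lie group, $\Gamma$ a lattice, and $\omega$ the Haar probability measure on $\M=\Gamma\backslash G$. We regard $X\in\mathfrak g$ as a vector field on $\M$, with flow $\varphi^X_t(x)=xe^{tX}$. We write $\Cc^k_b$ for the $\Cc^k$ functions whose derivatives of order at most $k$ along $\mathfrak g$ are bounded, and $A\lesssim B$ for $A=O(B)$.

We fix $U,W,Z\in\mathfrak g$, with $Z\neq0$, such that
\begin{equation}\label{H}\tag{H}
[W,U]=Z,\qquad [U,Z]=[W,Z]=0,\qquad \{\varphi^Z_t\}\text{ is ergodic}.
\end{equation}
By Jacobson's lemma, the bracket relations imply that $\ad Z$ is nilpotent. Hence, by Moore's theorem, ergodicity is automatic if $G$ is semisimple with finite centre and no compact factors, and $\Gamma$ is irreducible.

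Given a real function $\beta\in\Cc^1_b$, let $\{h_t\}_{t\in\R}$ be the flow of $\tU=U+\beta Z$. We assume that
\begin{equation}\label{I}\tag{I}
\{h_t\}\text{ preserves a probability measure }\mu=\lambda\omega\text{ with }\lambda,\lambda^{-1}\in L^\infty .
\end{equation}
The flow is \emph{parabolic} if $\norm{Dh_t}_\infty$ grows at most polynomially. It is \emph{mixing of all orders} if, for all bounded $f_0,\dots,f_k$, we have $\int\prod_i f_i\circ h_{t_i}\dd\mu\to\prod_i\int f_i\dd\mu$ as $\min_i(t_i-t_{i-1})\to\infty$.

\begin{thm}\label{thm:main}
Assume \eqref{H} and \eqref{I}.
\begin{enumerate}
\item[(a)] The flow $\{h_t\}$ is mixing of all orders. If $\ad U$ is nilpotent, it is parabolic.
\item[(b)] If $\beta\in\Cc^2_b$ and $\lambda\in\Cc^1_b$, then $\{h_t\}$ has Lebesgue spectrum of countable multiplicity on the orthogonal complement of the constants.
\end{enumerate}
\end{thm}

Let now $G=\SL(3,\R)$, let $E_{i,j}$ be the elementary matrices, and take
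\[
Z=E_{1,3},\qquad U=c_{1,2}E_{1,2}+c_{2,3}E_{2,3}+c_{1,3}E_{1,3}\notin\R Z .
\]
Then \eqref{H} holds for a multiple $W$ of $E_{1,2}$ or $E_{2,3}$. The main theorem of \cite{Rav} gives mixing when $\M$ is compact, $\lambda\in\Cc^1$ and $\norm{W\beta}_\infty<1$. We call $U$ \emph{regular} if $c_{1,2}c_{2,3}\neq0$, and \emph{singular} otherwise.

By the \emph{smooth setting} we mean that $G,U,Z$ are as above, $\M$ is compact, \eqref{I} holds, $\beta,\lambda\in\Cc^\infty(\M)$, and $\int\beta\dd\mu=0$. The last condition is a normalization, since the mean of $\beta$ can be absorbed into $c_{1,3}$.

\begin{thm}\label{thm:rate}
In the smooth setting, let $f,g\in\Cc^\infty(\M)$ have zero $\mu$-average, and let $\eps>0$.
\begin{enumerate}
\item[(a)] If $U$ is regular, then $\{h_t\}$ is $\Cc^\infty$-conjugate to $\{\varphi^U_t\}$, and $\int (f\circ h_t)\,g\dd\mu=O(|t|^{-2+\eps})$.
\item[(b)] If $U$ is singular, then $\int (f\circ h_t)\,g\dd\mu=O(|t|^{-1})$. Moreover,
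\[
\int (f\circ h_t)\,g\dd\mu=\int \big((\lambda f)\circ\varphi^U_t\big)\,\lambda g\,\omega+O(|t|^{-5/4+\eps}).
\]
\item[(c)] If $\{h_t\}$ is not $\Cc^\infty$-conjugate to $\{\varphi^U_t\}$, then one can choose $f$ so that $t\int (f\circ h_t)f\dd\mu$ has a non-zero limit as $t\to+\infty$.
\end{enumerate}
\end{thm}

\begin{remark}
Assumption \eqref{I} cannot simply be omitted. Let $U=E_{1,2}$, and suppose that $\M$ contains a compact orbit of the upper left copy of $\SL(2,\R)$, as it does for the cocompact lattices defined by diagonal ternary Hermitian forms. Since $Z$ is nowhere tangent to this orbit, there are arbitrarily small smooth $\beta$ with $\beta=0$ and $Z\beta=\delta>0$ on it. The orbit is invariant, and along it $Dh_t$ expands $Z$ by $e^{\delta t}$, so the flow is not parabolic. We have no result for invariant densities which are not bounded above and below.
\end{remark}

\section{Trivial perturbations and cocycle rigidity}\label{s:coc}

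In this section we work in the smooth setting. A \emph{cocycle} is a pair $(p,q)$ of real smooth functions of zero $\omega$-average such that
\begin{equation}\label{eq:coc}
Up+Zq=0 .
\end{equation}
It is a \emph{coboundary} if $(p,q)=(Zw,-Uw)$ for some $w\in\Cc^\infty(\M)$. The invariance of $\mu$ means that $(\lambda-1,\lambda\beta)$ is a cocycle, and every cocycle with $p>-1$ arises in this way. This correspondence and the next lemma are from \cite[\S3]{Rav}.

\begin{lemma}\label{lem:triv}
If $(\lambda-1,\lambda\beta)$ is a coboundary, then $(\{h_t\},\mu)$ is $\Cc^\infty$-conjugate to $(\{\varphi^U_t\},\omega)$.
\end{lemma}
\begin{proof}
The map $x\mapsto xe^{w(x)Z}$ has Jacobian $1+Zw=\lambda>0$ and is bijective on each $Z$-orbit, so it is a diffeomorphism sending $\mu$ to $\omega$. It sends $\tU$ to $U$ because $\tU w=-\beta$.
\end{proof}

For $v\in\R^2$, put $n_v=\exp(v_1U+v_2Z)$. The \emph{integral} of a cocycle is
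\[
\tau(x,v)=\int_0^1(v_2\,p-v_1\,q)(xn_{sv})\dd s .
\]
By \eqref{eq:coc}, we have $\nabla_v\tau(x,v)=(-q,p)(xn_v)$, and so $\tau(x,v+v')=\tau(x,v)+\tau(xn_v,v')$.

\begin{thm}\label{thm:coc}
Let $(p,q)$ be a cocycle.
\begin{enumerate}
\item[(a)] If $U$ is regular, then $(p,q)$ is a coboundary.
\item[(b)] If $U$ is singular, then $|\tau(x,v)|\lesssim|v|^{1/2}$ uniformly in $x$. If in addition $(p,q)$ is not a coboundary, then:
\begin{enumerate}
\item[(i)] there is a real smooth $F$ of zero average for which $t\int(F\circ\varphi^U_t)F\,\omega$ has a non-zero limit as $t\to+\infty$;
\item[(ii)] there is no measurable $w$ such that $\tau(\cdot,(0,r))=w\circ\varphi^Z_r-w$ almost everywhere for all $r$.
\end{enumerate}
\end{enumerate}
\end{thm}

Wang \cite{Wang} constructed cocycles which are not coboundaries in the degenerate principal series; they live on $\M$ whenever such a representation occurs in $L^2(\M)$, see also \cite[\S3]{Rav}. Her examples concern pairs of root vectors, that is, the singular case. Part (a) shows that they have no analogue for regular $U$.

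\begin{thm}\label{thm:iso}
In the smooth setting, the following are equivalent:
\begin{enumerate}
\item[(i)] $(\{h_t\},\mu)$ is measurably isomorphic to a unipotent flow on a compact quotient of $\SL(3,\R)$, with its Haar measure;
\item[(ii)] $(\{h_t\},\mu)$ is $\Cc^\infty$-conjugate to $(\{\varphi^U_t\},\omega)$;
\item[(iii)] $(\lambda-1,\lambda\beta)$ is a coboundary.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:iso} uses the main theorem of the preprint \cite{LW}, which we recall in \S\ref{s:piso}. None of our other results depends on it.

\section{Computation of the push-forwards}\label{s:push}

We return to the general assumptions \eqref{H} and \eqref{I}. The formulas of this section are those of \cite[\S4]{Rav}; we derive them again to show that $\lambda$ is never differentiated.

We have $h_t(x)=x\exp(tU+b_t(x)Z)$, where $b_t=\int_0^t\beta\circ h_s\dd s$. For $Y\in\mathfrak g$ and $u\in\Cc^1$, the chain rule gives
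\begin{equation}\label{eq:chain}
Y(u\circ h_t)=(Y_tu)\circ h_t+(Yb_t)\,(Zu)\circ h_t,\qquad Y_t=\Ad(e^{-tU-b_tZ})Y,
\end{equation}
where $b_t$ is evaluated at the initial point. Taking $u=\beta$ gives a linear differential equation for $Yb_t$.

For $Y=Z$, we find that $J_t=1+Zb_t$ solves $\dot J_t=J_t\,(Z\beta)\circ h_t$. Since $Z\beta$ is the divergence of $\tU$, the function $J_t$ is the Jacobian of $h_t$, and \eqref{I} yields
\begin{equation}\label{eq:J}
J_t=1+Zb_t=\frac{\lambda}{\lambda\circ h_t}\qquad\text{almost everywhere}.
\end{equation}
In particular, $J_t$ and $J_t^{-1}$ are uniformly bounded. For general $Y$, variation of constants gives
\[
Yb_t=\int_0^t J_tJ_s^{-1}\,(Y_s\beta)\circ h_s\dd s .
\]
If $\ad U$ is nilpotent, then $Y_s$ grows polynomially, because $|b_s|\lesssim|s|$. So the flow is parabolic.

For $Y=W$, we have $W_t=W+tZ$, and $B_t=t+Wb_t$ solves $\dot B_t=(1+W\beta)\circ h_t+B_t\,(Z\beta)\circ h_t$. Therefore
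\begin{equation}\label{eq:B}
t+Wb_t=\frac{S_t}{\lambda\circ h_t},\qquad\text{where}\quad S_t=\int_0^t\phi\circ h_s\dd s,\quad \phi=\lambda(1+W\beta).
\end{equation}
With $\tZ=\lambda^{-1}Z$, we conclude that
\begin{align}
\tZ(u\circ h_t)&=(\tZ u)\circ h_t,\label{eq:pZ}\\
W(u\circ h_t)&=(Wu)\circ h_t+S_t\,(\tZ u)\circ h_t.\label{eq:pW}
\end{align}

Let $\{\tph_r\}$ be the time-change of $\{\varphi^Z_r\}$ generated by $\tZ$. It preserves $\mu$ and is ergodic. The space $\Cc^\infty_c$ is a core for $Z$ on $L^2(\omega)$, hence, as $\lambda^{\pm1}$ is bounded, for $\tZ$ on $L^2(\mu)$. Consequently, $\tZ\Cc_c^\infty$ is dense in the space $L^2_0(\mu)$ of functions of zero average, and, by \eqref{eq:pZ}, the flows $\tph_r$ and $h_t$ commute.

\section{Ergodicity and mixing}\label{s:mix}

The functions $S_t/t$ are uniformly bounded. By the ergodic theorem, they converge almost everywhere and in $L^2$, as $t\to\pm\infty$, to an invariant function $\ell$. We do not yet know that $\ell$ is constant. Note that weak convergence means the same in $L^2(\omega)$ and in $L^2(\mu)$.

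\begin{lemma}\label{lem:ell}
We have $\ell/(\lambda\circ h_t)\to1$ weakly. In particular, $\ell\neq0$ almost everywhere.
\end{lemma}
\begin{proof}
By \eqref{eq:B}, the functions $Wb_t/t$ are uniformly bounded, and they have zero $\omega$-average. Since $[W,Z]=0$, for $\psi\in\Cc_c^\infty$ we have, by \eqref{eq:J},
\[
\int(Wb_t)(Z\psi)\,\omega=\int(Zb_t)(W\psi)\,\omega=O(1).
\]
Thus every weak limit of $Wb_t/t$ is $Z$-invariant and has zero average, so it vanishes. The first claim now follows from \eqref{eq:B}. For the second, test against the indicator function of $\{\ell=0\}$.
\end{proof}

\begin{prop}\label{prop:mix}
The flow $\{h_t\}$ is mixing, and $\ell=1$.
\end{prop}
\begin{proof}
Let $u,\psi\in\Cc^\infty_c$. By \eqref{eq:pW},
\[
\int S_t\,\big((\tZ u)\circ h_t\big)\,\psi\,\omega=-\int(u\circ h_t)\,W\psi\,\omega-\int\big((Wu)\circ h_t\big)\,\psi\,\omega=O(1).
\]
Dividing by $t$, we see that $(\tZ u)\circ h_t$ is asymptotically orthogonal to $\ell\psi$. The functions $\ell\psi$ are dense in $L^2$ by Lemma~\ref{lem:ell}, so $(\tZ u)\circ h_t\to0$ weakly. As $\tZ\Cc_c^\infty$ is dense in $L^2_0(\mu)$, the flow is mixing. Hence $\lambda^{-1}\circ h_t\to\int\lambda^{-1}\dd\mu=1$ weakly, and Lemma~\ref{lem:ell} gives $\ell=1$.
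\end{proof}

For higher orders we use a joining argument in the style of Mozes \cite{Mozes}.

\begin{prop}\label{prop:mult}
The flow $\{h_t\}$ is mixing of all orders.
\end{prop}
\begin{proof}
First, $\{\tph_r\}$ is weakly mixing. Indeed, its eigenspaces are one-dimensional and are preserved by $h_t$. So its eigenfunctions are eigenfunctions of $\{h_t\}$, hence constant.

We argue by induction on $k$. Consider a sequence of tuples $0=t_0<\dots<t_k$ whose gaps tend to infinity. After passing to a subsequence, $t_i/t_k\to\theta_i$, and the joint distributions of $(h_{t_0}x,\dots,h_{t_k}x)$ converge, on tensor products of bounded measurable functions, to a coupling $\mathsf J$ of $k+1$ copies of $\mu$. We must show that $\mathsf J$ is the product measure. Let $I=\{i:\theta_i=0\}$, so that $0\in I$ and $k\in I^c$. By induction, the marginals of $\mathsf J$ on $\M^I$ and $\M^{I^c}$ are product measures.

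Take $u_i\in\Cc^\infty_c$, expand $\int W(\prod_iu_i\circ h_{t_i})\,\omega=0$ using \eqref{eq:pW}, and divide by $t_k$. Since $S_{t_i}/t_k\to\theta_i$ in $L^2$, we obtain
\[
\int\Big(\lambda^{-1}(x_0)\prod_{i\in I}u_i(x_i)\Big)\cdot\mathcal D\Big(\prod_{i\in I^c}u_i(x_i)\Big)\dd\mathsf J=0,\qquad\mathcal D=\sum_{i\in I^c}\theta_i\tZ_i,
\]
where $\tZ_i$ acts on $x_i$. The operator $\mathcal D$ generates the flow $\prod_{i\in I^c}\tph_{\theta_ir}$, which is ergodic by weak mixing, and the tensor products span a core for it. So the second factors span a dense subspace of $L^2_0(\mu^{I^c})$, while the first factors span a dense subspace of $L^2(\mu^I)$. The two groups of coordinates are therefore independent.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}(a).

\section{The spectrum}\label{s:spec}

We now assume that $\beta\in\Cc^2_b$ and $\lambda\in\Cc^1_b$, and we prove Theorem~\ref{thm:main}(b). Let $N$ be the simply connected Heisenberg group, acting on $\M$ through $U,W,Z$.

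\begin{lemma}\label{lem:dist}
We have $|\tU S_t|+|\tZ S_t|\lesssim1$ and $|WS_t|\lesssim|t|$.
\end{lemma}
\begin{proof}
Clearly $\tU S_t=\phi\circ h_t-\phi$. Put $\zeta=W\lambda/\lambda$. By \eqref{eq:J} and \eqref{eq:B}, the identity $ZWb_t=WZb_t$ reads
$Z(S_t/\lambda\circ h_t)=W(\lambda/\lambda\circ h_t)$.
When we expand it using \eqref{eq:pZ} and \eqref{eq:pW}, the terms containing $S_t\,(\tZ\lambda)\circ h_t$ cancel, and we are left with
\[
\tZ S_t=\zeta-\zeta\circ h_t .
\]
Since $\tZ S_t=\int_0^t(\tZ\phi)\circ h_s\dd s$, this says that $\partial_s(\zeta\circ h_s)=-(\tZ\phi)\circ h_s$. By \eqref{eq:pW} and an integration by parts in $s$,
\[
WS_t=\int_0^t\big((W\phi)\circ h_s+S_s\,(\tZ\phi)\circ h_s\big)\dd s=\int_0^t(W\phi+\phi\zeta)\circ h_s\dd s-S_t\,\zeta\circ h_t=O(|t|).\qedhere
\]
\end{proof}

Thus the functions $S_t/t$, for $|t|\geq1$, are equi-Lipschitz along $N$-orbits. By Fubini's theorem,
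\begin{equation}\label{eq:locunif}
S_t/t\to1\quad\text{locally uniformly on almost every $N$-orbit}.
\end{equation}
For $L\geq1$, define the closed set $E_L=\{x: S_t(x)/t\geq\frac12\text{ for all }|t|\geq L\}$.

\begin{lemma}\label{lem:decay}
Let $u$ and $g$ be real bounded Borel functions which are $\Cc^1$, with bounded derivatives, along $N$-orbits and $W$-orbits respectively. If $g$ vanishes outside $E_L$, then for $|t|\geq L$
\[
\Big|\int\big((\tZ u)\circ h_t\big)\,g\dd\mu\Big|\leq\frac{C}{|t|}\,(\norm u_2+\norm{Wu}_2)(\norm g_2+\norm{Wg}_2),
\]
where $C$ depends only on $\beta$ and $\lambda$.
\end{lemma}
\begin{proof}
Fix $\vartheta\in\Cc^1_b(\R)$ with $\vartheta(y)=1/y$ for $y\geq\frac12$, and let $g_t=t^{-1}\lambda g\,\vartheta(S_t/t)$. Then $S_tg_t=\lambda g$. Formula \eqref{eq:pW} involves only derivatives along $N$-orbits, so the integral equals
\[
-\int(u\circ h_t)\,Wg_t\,\omega-\int\big((Wu)\circ h_t\big)\,g_t\,\omega .
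\]
By Lemma~\ref{lem:dist}, $|g_t|+|Wg_t|\lesssim(|g|+|Wg|)/|t|$.
\end{proof}

\begin{prop}
The spectrum of $\{h_t\}$ on $L^2_0(\mu)$ is absolutely continuous.
\end{prop}
\begin{proof}
Let $K_L=\{x:xe^{sW}\in E_L\text{ for all }|s|\leq1\}$. By \eqref{eq:locunif}, $\mu(K_L)\to1$. Fix a smooth probability density $\eta$ on $\R$ supported in $[-1,1]$. For real $u,g\in\Cc^\infty_c$, set
\[
g_L(x)=g(x)\int\eta(s)\,\mathbf 1_{K_L}(xe^{sW})\dd s .
\]
Then $g_L\to g$ in $L^2$, and Lemma~\ref{lem:decay} applies to $u$ and $g_L$. The spectral measure of the pair $(\tZ u,g_L)$ thus has square-integrable Fourier transform, and so it is absolutely continuous. Spectral measures depend continuously on the pair in total variation, and the claim follows by density.
\end{proof}

To determine the multiplicity we use functions supported in long flow boxes, following the method of Fayad, Forni and Kanigowski \cite{FFK}.

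\begin{prop}
The spectral multiplicity is infinite at Lebesgue-almost every point of $\R$.
\end{prop}
\begin{proof}
The action of $N$ is almost everywhere free. Indeed, the stabilizer of $x$ is constant along $Z$-orbits, hence almost everywhere equal to a fixed subgroup, which is normal and acts trivially. A non-trivial normal subgroup of $N$ meets the centre non-trivially, and $\{\varphi^Z_r\}$ is not periodic, being ergodic on a manifold of dimension greater than one. Since a free orbit has infinite volume, we also see that $\dim\M>3$.

Fix a small disc $\Sigma$ transverse to the $N$-orbits, and define
\[
\Phi(y,s,r,t)=h_t\,\tph_r(ye^{sW}),\qquad (y,s,r,t)\in\Sigma\times\R^3 .
\]
The pull-back $\Phi^*\mu$ is invariant under translations in $r$ and $t$. At $r=t=0$, the fields $\partial_s,\partial_r,\partial_t$ are $W,\lambda^{-1}Z,U+\beta Z$, and the form $\omega(W,Z,U,\cdot)$ is $\varphi^W$-invariant. Hence $\Phi^*\mu=\nu\otimes\dd s\dd r\dd t$ for a smooth measure $\nu$ on $\Sigma$, and $\Phi$ is a local diffeomorphism. We have $D\tph_r(W)=W+O(1)Z$ for $|r|\leq1$. Together with \eqref{eq:pW}, this shows that $W=\partial_s+a\,\partial_r$ with $a$ bounded on $\Sigma\times[-1,1]^3$.

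Let $Y_L$ be the set of $y\in\Sigma$ with trivial stabilizer such that $\Phi(\{y\}\times[-1,1]^3)\subset E_L$. Freeness and \eqref{eq:locunif} fail only on an $N$-invariant null set, so $\nu(Y_L)>0$ for large $L$. Pick $y_0\in Y_L$ in the support of $\nu|_{Y_L}$. The map $\Phi$ is injective on $\{y_0\}\times\R^3$, hence on $\Sigma'\times[-1,1]^2\times[-L-1,L+1]$ for some neighbourhood $\Sigma'$ of $y_0$.

Fix $n\geq1$ and a non-zero real $\chi\in\Cc^\infty_c(-1,1)$. Choose disjoint Borel sets $\Sigma_1,\dots,\Sigma_n\subset\Sigma'\cap Y_L$ of positive measure, and define, in this flow box,
\[
u_j=\nu(\Sigma_j)^{-1/2}\,\mathbf 1_{\Sigma_j}(y)\,\chi(s)\chi(r)\chi(t),\qquad f_j=\tZ u_j=\partial_ru_j .
\]
Extend these functions by zero. The $L^2$ norms of $u_j,Wu_j,f_j,Wf_j$ are bounded independently of $L$. By Lemma~\ref{lem:decay}, the correlations $\rho_{jk}(t)=\int(f_j\circ h_t)f_k\dd\mu$ are $O(1/|t|)$ for $|t|\geq L$, uniformly in $L$. For $|t|\leq L$, injectivity gives
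\[
\rho_{jk}(t)=\delta_{jk}\,\norm\chi_2^2\,\norm{\chi'}_2^2\int\chi(t+t')\chi(t')\dd t' .
\]
By Plancherel's theorem, as $L\to\infty$, the matrix of spectral densities of $f_1,\dots,f_n$ converges in $L^2(\R)$ to a positive multiple of $|\widehat\chi|^2\,\mathrm{Id}_n$. Along a subsequence it converges almost everywhere, and the limit is invertible almost everywhere. If the multiplicity were less than $n$ (possibly zero) on a set of positive Lebesgue measure, all these matrices would be singular almost everywhere on that set, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:coc}}\label{s:pcoc}

From now on we are in the smooth setting. Let $\pi(g)F(x)=F(xg)$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\omega)$. We use two known results.

\begin{itemize}
\item (Oh \cite[Theorem 1.1]{Oh}, summed over $\mathrm{SO}(3)$-types.) For smooth $F,F'$ of zero average and $\eps>0$,
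\begin{equation}\label{eq:oh}
|\langle\pi(g)F,F'\rangle|\lesssim_\eps\big(\norm g\,\norm{g^{-1}}\big)^{-1/2+\eps}\,\mathcal S(F)\,\mathcal S(F'),
\end{equation}
where $\mathcal S$ is a fixed Sobolev norm.
\item (Wang \cite[Theorem 2.1]{Wang}.) If $w\in L^2(\M)$ and $Zw\in\Cc^\infty(\M)$, then $w\in\Cc^\infty(\M)$.
\end{itemize}
By the second result, to show that a cocycle is a coboundary it is enough to find $w$ in $L^2$.

After applying an automorphism of $G$ (which changes the lattice) and rescaling $Z$, we may assume that $Z=E_{1,3}$ and that $U=E_{1,2}+E_{2,3}$ or $U=E_{1,2}$. We write
\[
H_1=\diag(1,-1,0),\qquad H_2=\diag(0,1,-1),\qquad H_3=H_1+H_2,
\]
and we let $\mathsf P$ be the spectral resolution of $\pi(n_v)$ on $L^2_0(\omega)$, so that $U=i\xi_1$ and $Z=i\xi_2$. By ergodicity, $\mathsf P(\xi_1\xi_2=0)=0$.

\subsection{The regular case}
Let $U=E_{1,2}+E_{2,3}$. Write $F\equiv F'$ if $F-F'\in E_{1,2}\Cc^\infty+E_{2,3}\Cc^\infty$. This space contains $Z\Cc^\infty$ and is preserved by $H_1$ and $H_2$. Apply $E_{2,1}^2$, $E_{3,2}^2$ and $E_{3,1}$ to \eqref{eq:coc}, and commute $U$ and $Z$ to the left. We get, respectively,
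\[
(H_1+1)E_{2,1}p\equiv0,\qquad(H_2+1)E_{3,2}p\equiv0,\qquad H_3q\equiv E_{3,2}p-E_{2,1}p .
\]
It follows that
\[
q':=(H_1+1)(H_2+1)H_3\,q=E_{1,2}F_1+E_{2,3}F_2
\]
for some smooth $F_1,F_2$ of zero average.

We deduce that the matrix coefficients of $q$ decay faster than \eqref{eq:oh} predicts; this is the classical method of differential equations along the Cartan subgroup. Let $\psi$ be smooth of zero average, and let $m\geq0$. Three applications of the fundamental theorem of calculus give
\[
\langle\pi(e^{-mH_3})q,\psi\rangle=\int_{\R_+^3}e^{-s_1-s_2}\langle\pi(e^{-H})q',\psi\rangle\dd s,\qquad H=s_1H_1+s_2H_2+(m+s_3)H_3,
\]
the boundary terms at infinity being zero by \eqref{eq:oh}. The simple roots take on $H$ the values $\alpha_1=m+s_3+2s_1-s_2$ and $\alpha_2=m+s_3+2s_2-s_1$, and
\[
\langle\pi(e^{-H})q',\psi\rangle=-e^{-\alpha_1}\langle\pi(e^{-H})F_1,E_{1,2}\psi\rangle-e^{-\alpha_2}\langle\pi(e^{-H})F_2,E_{2,3}\psi\rangle .
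\]
We have $e^{-s_1-s_2-\alpha_i}\leq e^{-m}$ and $\norm{e^H}\norm{e^{-H}}\geq e^{\alpha_1+\alpha_2}=e^{2m+2s_3+s_1+s_2}$. Hence, by \eqref{eq:oh},
\begin{equation}\label{eq:better}
|\langle\pi(e^{-mH_3})q,\psi\rangle|\lesssim e^{-(2-2\eps)m},
\end{equation}
uniformly for $\psi$ in bounded subsets of $\Cc^\infty(\M)$.

Let $V=2(E_{2,1}+E_{3,2})$, so that $(U,2H_3,V)$ is an $\mathfrak{sl}_2$-triple. The Bruhat decomposition in $\SL(2,\R)$ gives, for a fixed $k\in G$ and all $t\geq1$,
\[
e^{tU}=e^{V/t}\,k\,e^{-mH_3}\,e^{V/t},\qquad m=2\log t .
\]
Now $\pi(e^{V/t})q-q=O(1/t)$ in every Sobolev norm. We apply \eqref{eq:better} to $q$ and \eqref{eq:oh} to this difference, with $\psi=\pi(k^{-1}e^{-V/t})q$, and we obtain
\[
\langle\pi(e^{tU})q,q\rangle=O(|t|^{-3+4\eps}).
\]
The spectral measure of $q$ for $\{\varphi^U_t\}$ therefore has a non-negative density $d(\xi_1)$ of class $\Cc^{1,1/2}$.

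We claim that $d(0)=0$. Let $I(r)=\int_\R\langle\pi(n_{(t,r)})q,q\rangle\dd t$. The upper right entries of $n_{(t,r)}^{\pm1}$ are $t^2/2\pm r$, so
\[
\norm{n_{(t,r)}}\,\norm{n_{(t,r)}^{-1}}\gtrsim(1+|t|)(1+t^2+|r|).
\]
By \eqref{eq:oh} and dominated convergence, $I(r)\to0$ as $r\to\infty$. On the other hand, \eqref{eq:coc} gives $I'(r)=-\int\partial_t\langle\pi(n_{(t,r)})p,q\rangle\dd t=0$. So $I(0)=0$, which is the claim.

As $d\geq0$, also $d'(0)=0$. Thus $d(\xi_1)=O(|\xi_1|^{3/2})$, and $\int\xi_1^{-2}d(\xi_1)\dd\xi_1<\infty$. Hence $q=-Uw$ for some $w\in L^2_0$. Equation \eqref{eq:coc} becomes $\xi_1(p-i\xi_2w)=0$, so $Zw=p$. This proves Theorem~\ref{thm:coc}(a).

\subsection{The singular case: upper bounds}
Let $U=E_{1,2}$. Put $\mathfrak u=\R U+\R Z$ and $\mathfrak l=\operatorname{span}\{H_1,H_2,E_{2,3},E_{3,2}\}$. In the rest of this section, $F$ and $F'$ denote real smooth functions of zero average. For real $\kappa\in\Cc_c^\infty(\R^2)$, define
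\[
C_{F,F'}(v)=\langle\pi(n_v)F,F'\rangle,\qquad A^\kappa_RF=\int\kappa(v)\,\pi(n_{Rv})F\dd v .
\]
If $\int\kappa=1$, then $|\widehat\kappa|\geq\frac12$ on a ball of some radius $c>0$, and so
\begin{equation}\label{eq:lowfreq}
\norm{\mathsf P(|\xi|\leq c/R)F}_2\leq2\norm{A^\kappa_RF}_2 .
\end{equation}
For $Y\in\mathfrak l$ and $X_v=v_1U+v_2Z$, we have $\Ad(n_v^{-1})Y=Y-[X_v,Y]$, whence
\begin{equation}\label{eq:comm}
C_{YF,F'}(v)+C_{F,YF'}(v)=C_{[X_v,Y]F,F'}(v).
\end{equation}

The next lemma removes the $\eps$ from \eqref{eq:oh} along $n_v$. We use Howe's argument with sectors \cite[Chapter V]{HT}.

\begin{lemma}\label{lem:hom}
We have $|C_{F,F'}(v)|\lesssim(1+|v|)^{-1}$ and $|\nabla C_{F,F'}(v)|\lesssim(1+|v|)^{-2}$.
\end{lemma}
\begin{proof}
We can write $n_v=k_1d_sk_2$, with $k_i\in\mathrm{SO}(3)$, $d_s=\diag(1,s,s^{-1})$ and $s\asymp1+|v|$. So, for the first bound, it is enough to estimate $\langle\pi(d_s)F,F'\rangle$ uniformly on bounded subsets of $\Cc^\infty(\M)$. The operator $\pi(d_s)$ moves frequencies by $\xi\mapsto(s\xi_1,\xi_2/s)$, and the flow of $\Theta=E_{2,3}-E_{3,2}$ rotates them.

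Let $F_j=\mathsf P(2^j\leq|\xi|<2^{j+1})F$, so that $\Theta F_j=(\Theta F)_j$. Then
\[
\norm{F_j}_2+\norm{\Theta F_j}_2\lesssim2^{-|j|/4}.
\]
For $j\geq0$ this follows from smoothness, and for $j<0$ from \eqref{eq:oh} and \eqref{eq:lowfreq}.

For a sector $\mathcal A$ of angle $\gamma$, let $m(\theta)=\norm{\mathsf P(\mathcal A)\pi(e^{\theta\Theta})F_j}_2^2$. Integrating over the circle, we find $\int m=\gamma\norm{F_j}_2^2$ and $\int|m'|\leq2\gamma\norm{F_j}_2\norm{\Theta F_j}_2$. Therefore $\norm{\mathsf P(\mathcal A)F_j}_2=m(0)^{1/2}\lesssim\gamma^{1/2}2^{-|j|/4}$.

The frequencies in the $j$-th annulus which are sent to the $k$-th one lie in two sectors of angle $O(2^{k-j}/s)$. Their images lie in two sectors of angle $O(2^{j-k}/s)$. Hence $|\langle\pi(d_s)F_j,F'_k\rangle|\lesssim s^{-1}2^{-(|j|+|k|)/4}$, and we sum over $j$ and $k$.

The second bound follows from the first and from \eqref{eq:comm}, since the map $Y\mapsto[X_v,Y]$ from $\mathfrak l$ onto $\mathfrak u$ has a right inverse of norm $O(1/|v|)$.
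\end{proof}

Bounds of the following type, for general horospherical subgroups, are due to Edwards \cite{Edw}.

\begin{lemma}\label{lem:unif}
We have $\norm{A^\kappa_RF}_\infty\lesssim R^{-1/2}$ for all $R>0$.
\end{lemma}
\begin{proof}
We may assume $R\geq1$. By Lemma~\ref{lem:hom},
\[
\norm{A^\kappa_RF}_2^2\lesssim\iint\frac{|\kappa(v)\kappa(v')|}{R\,|v-v'|}\dd v\dd v'\lesssim R^{-1}.
\]
Let $g_R=\diag(R^{2/3},R^{-1/3},R^{-1/3})$, and consider
\[
Q(\kappa,F)=\pi(g_R^{-1})A^\kappa_RF=\int\kappa(v)\,\pi(n_v)\,\pi(g_R^{-1})F\dd v .
\]
To differentiate it along $Y\in\mathfrak g$, expand $\Ad(n_v^{-1})Y$, with coefficients polynomial in $v$, in a basis adapted to $\mathfrak g=\mathfrak u\oplus\mathfrak l\oplus\mathfrak u^{\mathrm{tr}}$. The derivatives along $\mathfrak u$ pass onto the weight by integration by parts in $v$. The others pass onto $F$, because $\Ad(g_R)$ is the identity on $\mathfrak l$ and is $R^{-1}$ on $\mathfrak u^{\mathrm{tr}}$. So $YQ(\kappa,F)$ is a combination, with bounded coefficients, of finitely many $Q(\kappa',F')$, where $\kappa'$ and $F'$ do not depend on $R$. By induction, all Sobolev norms of $Q(\kappa,F)$ are $O(R^{-1/2})$. The Sobolev embedding on the compact manifold $\M$ concludes the proof.
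\end{proof}

We can now prove the first assertion of Theorem~\ref{thm:coc}(b). Fix $x$, fix $\kappa$ with $\int\kappa=1$, and let $\tau_R(v)=\int\kappa(v')\,\tau(x,v+Rv')\dd v'$. Then
\[
\nabla\tau_R(v)=(-A^\kappa_Rq,A^\kappa_Rp)(xn_v),\qquad\partial_R\tau_R(v)=(A_R^{v_2\kappa}p-A_R^{v_1\kappa}q)(xn_v),
\]
and both are $O(R^{-1/2})$ by Lemma~\ref{lem:unif}. Thus $|\tau(x,v)|=|\tau_0(v)-\tau_0(0)|\lesssim R^{1/2}+|v|R^{-1/2}$. Taking $R=|v|$, we get
\begin{equation}\label{eq:dev}
|\tau(x,v)|\lesssim|v|^{1/2}.
\end{equation}

\subsection{The singular case: lower bounds}
We keep $\kappa$ fixed, with $\int\kappa=1$, and write $A_R=A_R^\kappa$.

\begin{lemma}\label{lem:gap}
Let $(p,q)$ be a cocycle, and let $F$ be either $p$ or $q$. For every unit vector $\theta$, the limit $a_F(\theta)=\lim_{s\to+\infty}s\,C_{F,F}(s\theta)$ exists. The limit $y_F=\lim_{R\to\infty}R\norm{A_RF}_2^2$ exists as well. If $y_p=y_q=0$, then $(p,q)$ is a coboundary.
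\end{lemma}
\begin{proof}
Exchanging the indices $2$ and $3$ exchanges $(U,p)$ and $(Z,q)$, so we may take $F=p$. Write $C=C_{p,p}$. Applying $E_{2,1}$ to \eqref{eq:coc} gives
\[
\mathcal R:=H_1p-E_{2,3}q=UE_{2,1}p+ZE_{2,1}q .
\]
We claim that
\begin{equation}\label{eq:ode}
(1+v\cdot\nabla)C=-C_{\mathcal R,p}-C_{p,\mathcal R}.
\end{equation}
By \eqref{eq:comm},
\[
C_{H_1p,p}+C_{p,H_1p}=-(2v_1\partial_1+v_2\partial_2)C .
\]
Next, $(p',q')=(E_{2,3}p,\,E_{2,3}q-p)$ is a cocycle. Hence
\[
\partial_2C_{p,q'}=-C_{p,Zq'}=C_{p,Up'}=-C_{Up,p'}=\partial_2C_{q,p'} .
\]
Both functions vanish at infinity, so $C_{p,q'}=C_{q,p'}$. Using this and \eqref{eq:comm}, we find
\[
C_{E_{2,3}q,p}+C_{p,E_{2,3}q}=C+C_{E_{2,3}q,p}+C_{q,E_{2,3}p}=C+v_1C_{Zq,p}=C-v_1\partial_1C .
\]
Subtracting the two identities proves \eqref{eq:ode}.

Since $\mathcal R\in U\Cc^\infty+Z\Cc^\infty$, the right-hand side of \eqref{eq:ode} is $O(|v|^{-2})$ by Lemma~\ref{lem:hom}. So $\partial_s(s\,C(s\theta))=O(s^{-2})$, and $a_p(\theta)$ exists. For the same reason, an integration by parts gives $\norm{A_R\mathcal R}_2\lesssim R^{-3/2}$. Let
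\begin{equation}\label{eq:y}
y(R)=R\norm{A_Rp}_2^2=\iint\kappa(v)\kappa(v')\,R\,C(R(v-v'))\dd v\dd v' .
\end{equation}
By \eqref{eq:ode}, $y'=-2\langle A_R\mathcal R,A_Rp\rangle$, so $|y'|\lesssim R^{-2}\sqrt y$. It follows that $y_p$ exists and that $\sqrt{y(R)}=\sqrt{y_p}+O(1/R)$.

If $y_p=y_q=0$, then $\norm{A_Rp}_2^2+\norm{A_Rq}_2^2\lesssim R^{-3}$. By \eqref{eq:lowfreq}, the spectral measures of $p$ and $q$ give mass $O(\delta^3)$ to $\{|\xi|\leq\delta\}$. Hence $w=-i|\xi|^{-2}(\xi_2p-\xi_1q)$ belongs to $L^2$. Since $\xi_1p+\xi_2q=0$, it satisfies $Zw=p$ and $Uw=-q$.
\end{proof}

Suppose that $(p,q)$ is not a coboundary. By Lemma~\ref{lem:gap}, $y_F>0$ for $F=p$ or $F=q$. By \eqref{eq:y}, Lemma~\ref{lem:hom} and dominated convergence, $a_F(\theta)\neq0$ for some $\theta$. Choose $k\in\exp(\R\Theta)$ with $k^{-1}n_{(t,0)}k=n_{t\theta}$. Then $\pi(k)F$ satisfies (i).

Finally, suppose that $w$ is as in (ii). For each $v$, the function $\tau(\cdot,v)-\pi(n_v)w+w$ is $\varphi^Z$-invariant by the cocycle identity. It is thus equal to a constant $\gamma(v)$, which is additive in $v$. The family $\{\pi(n_v)w-w\}_v$ is bounded in probability, so \eqref{eq:dev} forces $\gamma=0$. Consequently, for each $v$, the functions $R^{-1/2}\tau(\cdot,Rv)$ tend to zero in measure. By \eqref{eq:dev} they are uniformly bounded, so they tend to zero in $L^2$. Therefore
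\[
A_Rp=-\frac1R\int\partial_2\kappa(v)\,\tau(\cdot,Rv)\dd v=o(R^{-1/2})\quad\text{in }L^2,
\]
and likewise for $q$. This gives $y_p=y_q=0$, a contradiction. Theorem~\ref{thm:coc} is proved.

\section{Proof of Theorem \ref{thm:rate}}\label{s:prate}

Part (a) follows from Theorem~\ref{thm:coc}(a), Lemma~\ref{lem:triv} and \eqref{eq:oh}, since $\norm{e^{\pm tU}}\asymp t^2$ for regular $U$ and large $t$.

We prove (b), with $U=E_{1,2}$, $W=-E_{2,3}$, and $f,g$ real. Put $F=\lambda f$ and $F'=\lambda g$; these have zero $\omega$-average. By Lemma~\ref{lem:hom}, it is enough to prove the comparison formula. We may assume that $t$ is positive and large.

Let $\tau$ be the integral of $(p,q)=(\lambda-1,\lambda\beta)$, and set $T(x,z)=z+\tau(x,(t,z))$. The function $v\mapsto v_2+\tau(x,v)$ has gradient $(-\lambda\beta,\lambda)(xn_v)$. So it is constant along $\tU$ and has derivative $1$ along $\tZ$. This means that
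\[
\tph_r\,h_t(x)=xn_{(t,z)},\qquad\text{where $z$ solves }T(x,z)=r .
\]
If $|r|\leq t$, then $|z|\lesssim t$, and $|z-r|\lesssim t^{1/2}$ by \eqref{eq:dev}. Define $\rho(r)=\int(f\circ\tph_r\circ h_t)\,g\dd\mu$.

\begin{lemma}\label{lem:symbol}
For every $k$, we have $|\rho^{(k)}(r)|\lesssim_kt^{-k}$ for $|r|<t$.
\end{lemma}
\begin{proof}
For $\chi\in\Cc^\infty_c(-t,t)$, the change of variables $r=T(x,z)$ gives
\[
\int\chi^{(k)}(r)\rho(r)\dd r=\int_\M\int_\R\chi^{(k)}(T(x,z))\,F(xn_{(t,z)})F'(x)\dd z\,\omega .
\]
The vector field $\mathcal W=W-t\partial_z$ on $\M\times\R$ preserves $\omega\otimes\dd z$. Since $e^{sW}n_{(t,z-st)}=n_{(t,z)}e^{sW}$, all $\mathcal W$-derivatives of $F(xn_{(t,z)})F'(x)$ are bounded uniformly in $t$. Moreover,
\[
T(xe^{sW},z-st)=z-st+\tau^{(s)}(x,(t,z)),
\]
where $\tau^{(s)}$ is the integral of the cocycle $(p\circ\varphi^W_s,(q+sp)\circ\varphi^W_s)$. The $s$-derivatives of this pair are again cocycles. Applying \eqref{eq:dev} to them, we obtain on $\{|T|<t\}$
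\[
\mathcal WT=-t+O(t^{1/2}),\qquad\mathcal W^jT=O_j(t^{1/2})\quad(j\geq2).
\]
We write $\chi^{(k)}(T)=((\mathcal WT)^{-1}\mathcal W)^k\chi(T)$ and integrate by parts $k$ times. The result is $O(t^{-k}\norm\chi_1)$, which proves the lemma.
\end{proof}

Fix a small $\eps>0$, an integer $k\geq2/\eps$, and put $R=t^{1-\eps}$. Choose a real even $\chi\in\Cc^\infty_c(-1,1)$ with integral $1$ and vanishing moments of orders $1,\dots,k-1$. Let $\chi_R=R^{-1}\chi(\cdot/R)$, and set
\[
\widetilde{\mathcal B}f=\int\chi_R(r)\,f\circ\tph_r\dd r,\qquad\mathcal BF=\int\chi_R(r)\,F\circ\varphi^Z_r\dd r .
\]
By Taylor's formula and Lemma~\ref{lem:symbol}, $\rho(0)=\int(\chi_R*\chi_R)\rho+O(t^{-2})$. The same argument applies to the unperturbed flow. In other words,
\begin{equation}\label{eq:smoothed}
\begin{aligned}
\int(f\circ h_t)\,g\dd\mu&=\int\big((\widetilde{\mathcal B}f)\circ h_t\big)\,\widetilde{\mathcal B}g\dd\mu+O(t^{-2}),\\
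\int(F\circ\varphi^U_t)\,F'\,\omega&=\int P\,\omega+O(t^{-2}),\qquad\text{where }P=\big((\mathcal BF)\circ\varphi^U_t\big)\,\mathcal BF' .
\end{aligned}
\end{equation}
It remains to compare the right-hand sides.

By Lemma~\ref{lem:hom}, we have $\norm{\mathcal BF}_2\lesssim R^{-1/2+\eps}$ and $\norm{Z\mathcal BF}_2\lesssim R^{-3/2+\eps}$, and similarly for $F'$. For $D\geq1$, it also gives $\norm{\int_0^DF\circ\varphi^Z_s\dd s}_2\lesssim D^{1/2+\eps}$. Splitting $[0,z]$ into dyadic intervals, as in the Rademacher--Menshov inequality, we deduce that
\[
F^*_D=\sup_{|z|\leq D}\Big|\int_0^zF\circ\varphi^Z_s\dd s\Big|\qquad\text{satisfies}\qquad\norm{F^*_D}_2\lesssim D^{1/2+\eps}.
\]
Fix $x$, let $x'=\varphi^U_t(x)$, and let $\mathcal F(z)=\int_0^zF(x'e^{sZ})\dd s$. Write $\tph_rh_t(x)=x'e^{z(r)Z}$. Then $\partial_r\mathcal F(z(r))=f(\tph_rh_tx)$. For $|r|\leq R$ we have $|z(r)-r|\leq D$, where $D$ is a constant multiple of $t^{1/2}$. Therefore
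\[
\big|\widetilde{\mathcal B}f(h_tx)-\mathcal BF(x')\big|=\Big|\int\chi_R'(r)\big(\mathcal F(z(r))-\mathcal F(r)\big)\dd r\Big|\leq\int|\chi'_R(r)|\,F^*_D(x'e^{rZ})\dd r .
\]
The right-hand side has $L^2$ norm $O(R^{-1}t^{1/4+\eps})$. The same argument, with $h_t$ replaced by the identity, gives the same bound for $\widetilde{\mathcal B}g-\mathcal BF'$. By the Cauchy--Schwarz inequality,
\[
\int\big((\widetilde{\mathcal B}f)\circ h_t\big)\,\widetilde{\mathcal B}g\dd\mu=\int P\,(1+p)\,\omega+O(t^{-5/4+O(\eps)}).
\]
Finally, $\norm P_1\lesssim R^{-1+2\eps}$ and $\norm{ZP}_1\lesssim R^{-2+2\eps}$. Averaging $Pp$ along $Z$-orbits of length $D$ and using \eqref{eq:dev}, we get
\[
\Big|\int Pp\,\omega\Big|\lesssim\norm P_1\,\frac{\norm{\tau(\cdot,(0,D))}_\infty}{D}+D\,\norm{ZP}_1\lesssim t^{-5/4+O(\eps)} .
\]
In view of \eqref{eq:smoothed}, this proves (b).

Under the assumption of (c), the cocycle $(\lambda-1,\lambda\beta)$ is not a coboundary, by Lemma~\ref{lem:triv}. So $U$ is singular. Take $F$ as in Theorem~\ref{thm:coc}(b)(i), and apply (b) to $f=g=F/\lambda$. \qed

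\section{Proof of Theorem \ref{thm:iso}}\label{s:piso}

By Lemma~\ref{lem:triv}, (iii) implies (ii), and (ii) clearly implies (i). For the remaining implication we use two rigidity theorems, which we state for non-trivial unipotent flows on compact quotients of $G=\SL(3,\R)$.

\begin{itemize}
\item (Ratner \cite[Corollary 6]{Ratner}.) A measure-preserving automorphism commuting with such a flow on $\Gamma'\backslash G$ is almost everywhere affine. That is, it has the form $\Gamma'g\mapsto\Gamma'\alpha(g)g_0$, where $\alpha$ is an automorphism of $G$ preserving $\Gamma'$.
\item (Lindenstrauss and Wei \cite[Theorem 1.1]{LW}.) Let $\alpha$ be a positive function of average $1$. If the time-change with generator $\alpha^{-1}X$ of such a flow $\{\varphi^X_r\}$ is isomorphic to another such flow, then there is a measurable $w$ with $\int_0^r(\alpha-1)\circ\varphi^X_s\dd s=w\circ\varphi^X_r-w$ almost everywhere for all $r$. (The exceptional case in \cite{LW} requires a factor $\mathfrak{sl}(2,\R)$ and does not occur here.)
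\end{itemize}

Assume (i), and let $\Psi$ be an isomorphism from $\{h_t\}$ to a unipotent flow $\{\varphi^{U'}_t\}$ on $\Gamma'\backslash G$. The transformations $\Psi\tph_r\Psi^{-1}$ commute with $\{\varphi^{U'}_t\}$, so they are affine. The translations form a normal subgroup of finite index in the group of affine maps, because $\Gamma'$ has finite index in its normalizer in $\operatorname{Aut}(G)$. Since $\R$ is divisible, each $\Psi\tph_r\Psi^{-1}$ is a translation. The resulting homomorphism $\R\to G$ is measurable, hence continuous. Thus
\[
\Psi\,\tph_r\,\Psi^{-1}=\varphi^V_r
\]
for some $V\neq0$ commuting with $U'$.

By Abramov's formula, $\{\tph_r\}$ has zero entropy, so the eigenvalues of $\ad V$ are purely imaginary. On the other hand, the real $3\times3$ matrix $V$ commutes with a non-zero nilpotent matrix. It therefore has a repeated eigenvalue, and so all its eigenvalues are real. Hence $V$ is nilpotent.

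We have shown that the time-change of $\{\varphi^Z_r\}$ with generator $\lambda^{-1}Z$ is isomorphic to a unipotent flow. By the theorem of Lindenstrauss and Wei, the integral of the cocycle $(\lambda-1,\lambda\beta)$ satisfies $\tau(\cdot,(0,r))=w\circ\varphi^Z_r-w$ for a measurable $w$. By Theorem~\ref{thm:coc}, this cocycle is a coboundary. \qed

\end{document}
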